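\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem}{Theorem}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Set}{\s{Set}}
\newcommand{\Con}{\s{Con}}
\newcommand{\Ty}{\s{Ty}}
\newcommand{\Tms}{\s{Tms}}
\newcommand{\Tm}{\s{Tm}}
\newcommand{\Var}{\s{Var}}
\newcommand{\Ne}{\s{Ne}}
\newcommand{\Nf}{\s{Nf}}
\newcommand{\U}{\s{U}}
\newcommand{\El}{\s{El}}
\newcommand{\id}{\s{id}}
\newcommand{\lam}{\s{lam}}
\newcommand{\app}{\s{app}}
\newcommand{\wk}{\s{wk}}
\newcommand{\vz}{\s{vz}}
\newcommand{\vze}{\s{vze}}
\newcommand{\vsu}{\s{vsu}}
\newcommand{\var}{\s{var}}
\newcommand{\neuU}{\s{neuU}}
\newcommand{\neuEl}{\s{neuEl}}
\newcommand{\Hd}{\s{Hd}}
\newcommand{\Tree}{\s{Tree}}
\newcommand{\leaf}{\s{leaf}}
\newcommand{\nd}{\s{node}}
\newcommand{\len}{\s{len}}
\newcommand{\lev}{\s{lev}}
\newcommand{\D}{\s{D}}
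\newcommand{\qt}{\s{q}}
\newcommand{\uq}{\s{u}}
\newcommand{\gen}{\s{gen}}
\newcommand{\env}{\s{env}}
\newcommand{\val}{\s{val}}
\newcommand{\code}{\s{code}}
\newcommand{\hasNf}{\s{hasNf}}
\newcommand{\R}{\s{R}}
\newcommand{\norm}{\s{norm}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\at}{\mathbin{\$}}
\newcommand{\blank}{\mathord{-}}
\newcommand{\emb}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\er}[1]{\lVert #1\rVert}
\newcommand{\sh}[1]{\lvert #1\rvert}

\title{Normalisation for Type Theory, Uniqueness First}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the normalisation theorem of
Altenkirch and Kaposi for a dependent type theory presented as a
quotient inductive inductive type. We first show that a term has at
most one normal form, by evaluating it in ordinary sets and functions.
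Having a normal form is then a proposition, so existence follows from
a Tait predicate for which no conversion rule has to be checked. The
proof uses no presheaves and no naturality conditions, and it never
renames a normal form. We obtain completeness, stability, decidability
of conversion and consistency, for the original syntax and in the
original constructive metatheory.
\end{abstract}

\section{Introduction}

Altenkirch and Kaposi \cite{AK} used normalisation by evaluation (NBE)
to normalise a type theory with $\Pi$-types, a base type and a family
over it. Their syntax contains only well-typed terms, and convertible
terms are equal \cite{ttintt}. Their proof is built on a
proof-relevant logical predicate valued in presheaves. Later work has
made that construction more concise by expressing it in the internal
language of a presheaf category \cite{coquand,sterling,BKS}.

In this paper we show that the theorem does not need the construction.
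If uniqueness of normal forms is proved before their existence, each of
the two can be handled by a short argument familiar from the simply
typed $\lambda$-calculus. We take definitions from \cite{AK}, but none
of its results.

\subsection{Specifying normalisation}
\label{sec:spec}

Let $\Tm\,\Gamma\,A$ be the terms of type $A$ in context $\Gamma$ up to
conversion. Let $\Nf\,\Gamma\,A$ be the $\eta$-long $\beta$-normal
forms, and write $\emb{v}$ for the term denoted by a normal form $v$.
The definitions are recalled in sections \ref{sec:object} and
\ref{sec:nf}. Our goal is the following.

\begin{theorem}[Altenkirch and Kaposi]
For all $\Gamma$ and $A$ there is a function
$\norm:\Tm\,\Gamma\,A\to\Nf\,\Gamma\,A$ with
\[
 t\equiv\emb{\norm\,t}\quad\text{(completeness)},\qquad\qquad
 \norm\,\emb{v}\equiv v\quad\text{(stability)}.
\]
Equality is decidable in $\Tm\,\Gamma\,A$ and in $\Nf\,\Gamma\,A$, and
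the base type has no closed term.
\end{theorem}

Since $\norm$ is a function on the quotient, it automatically gives
convertible terms the same normal form.

\subsection{Existence first}

Consider the type
\[
 \hasNf\,(t:\Tm\,\Gamma\,A):=\Sigma(v:\Nf\,\Gamma\,A).\,t\equiv\emb{v}.
\]
The proofs mentioned above construct an element of it before knowing
that it has at most one. Its elements must therefore be treated as
data, and so must the witnesses of a logical predicate built from it.
Each conversion rule then becomes an equation between witnesses. To
validate the $\eta$ rule one needs witnesses to commute with renaming.
This calls for a category of renamings, a functorial action of it on
normal forms and on witnesses, and naturality of everything that is
defined afterwards.

\subsection{Uniqueness first}

These obligations vanish if we already know that $\emb{\blank}$ is
injective, because any two witnesses are then equal. Injectivity can be
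shown without normalising arbitrary terms. We erase a normal form $v$
to a binary tree $\er{v}$ which records only its variables and
applications. Evaluation in sets gives a function $\code$ from terms to
trees. Two structural inductions on normal forms show that
\[
 \er{\blank}\text{ is injective}\qquad\text{and}\qquad
 \code\,\emb{v}\equiv\er{v}.
\]
Hence $\emb{\blank}$ is injective.

The obstacle to a naive use of NBE, identified in \cite{AK}, is that
the output of quote is only well typed by virtue of completeness. It
does not arise for $\code$, whose output is an untyped tree that only
serves to tell normal forms apart.

\subsection{Structure of the proof and the paper}

Sections \ref{sec:meta} and \ref{sec:object} fix the metatheory and the
syntax. Section \ref{sec:inj} justifies case analysis on contexts and
types. Section \ref{sec:nf} recalls normal forms and shows that erasure
is injective. Section \ref{sec:set} gives the interpretation in sets,
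and section \ref{sec:quote} uses it to prove uniqueness. Section
\ref{sec:pred} proves existence. The theorem is assembled in section
\ref{sec:results}. The proof has not been checked by a machine.

\subsection{Related work}

The most economical proofs we know for quotiented syntax are those of
Coquand \cite{coquand} and of Bocquet, Kaposi and Sattler \cite{BKS};
see also Sterling's synthetic Tait computability \cite{sterling}. They
delegate naturality to an internal language. They still need the
category of renamings and its action on normal forms, and in addition
the interpretation of type theory in presheaves and a passage between
internal and external statements. Uniqueness in \cite{BKS} is a further
induction, carried out after normalisation. Our proof needs none of
this infrastructure. In exchange, those methods extend to universes and
large elimination, whereas we use that the theory of \cite{AK} has
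neither.

Altenkirch and Geniet \cite{AG} also avoid a presheaf model for
quotiented syntax. They introduce a syntactic big-step evaluator and
prove it terminating with a computability predicate defined on simply
typed skeletons. Our predicate is on the terms themselves, so there is
no syntax of values and no evaluation relation.

The ingredients we use are known. The predicate is Tait's \cite{tait},
in Kripke form. Defining it on the simple shape of a dependent type,
after an early proof of the injectivity of $\Pi$, is due to Harper and
Pfenning \cite{HP}, who also recover canonical forms from unannotated
ones. Quantifying over weakenings already at base types is done, for
example, by Abel \cite{abel}. Our induction for erasure follows the
bidirectional pattern \cite{coquand96} with which \cite{AK} decides
equality of normal forms, and section \ref{sec:inj} is a one-layer
version of the normal types of \cite{AK}. Quote and unquote with a
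counter for fresh variables come from Berger and Schwichtenberg
\cite{BS,BES}, and separation of simply typed terms by a set model goes
back to Friedman \cite{friedman}. Abel, Aehlig and Dybjer \cite{AAD}
combine a model of this kind with a separate Kripke relation, using
preterms and partial equivalence relations. Felicissimo,
Lennon-Bertrand and Leray \cite[Proposition 3.1, Corollary 4.5]{FLL}
show for a richer theory that, given injectivity and disjointness of
type formers, normal forms are determined by their erasures and are
unique up to annotations. Their proof of uniqueness goes through
rewriting on raw terms and does not assume normalisation.

What we contribute is the arrangement: a direct proof of uniqueness,
used to make the whole existence proof propositional. The principle
behind this is that of unique choice \cite[section 3.9]{hott}.

\section{Metatheory and notation}
\label{sec:meta}

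Our metatheory is that of \cite{AK}: Martin-L\"of type theory with
function extensionality, uniqueness of identity proofs ($\s{K}$), and
one quotient inductive inductive type (QIIT), the syntax. We do not add
truncation, propositional extensionality or any classical principle.
The identity type is written $\equiv$, and ``there is'' always means
$\Sigma$. As in \cite{AK}, transports are left implicit
\cite{hofmann,oury} and free variables are universally quantified.

A \emph{proposition} is a type any two elements of which are equal. By
function extensionality, $(x:X)\to P\,x$ is a proposition if every
$P\,x$ is. By $\s{K}$, two elements of $\Sigma(x:X).\,y\equiv f\,x$ are
equal as soon as their first components are. So this type is a
proposition if $f$ is injective.

\section{Object theory}
\label{sec:object}

The QIIT has four sorts: contexts $\Con$, types $\Ty\,\Gamma$,
substitutions $\Tms\,\Gamma\,\Delta$ and terms $\Tm\,\Gamma\,A$. These
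are its point constructors.
{\small
\begin{alignat*}{4}
 &\cdot &&:\Con
 &&\epsilon &&:\Tms\,\Gamma\,\cdot\\
 &\blank,\blank &&:(\Gamma:\Con)\to\Ty\,\Gamma\to\Con
 &&\blank,\blank &&:(\sigma:\Tms\,\Gamma\,\Delta)\to\Tm\,\Gamma\,A[\sigma]\to\Tms\,\Gamma\,(\Delta,A)\\
 &\blank[\blank] &&:\Ty\,\Delta\to\Tms\,\Gamma\,\Delta\to\Ty\,\Gamma
 &&\pi_1 &&:\Tms\,\Gamma\,(\Delta,A)\to\Tms\,\Gamma\,\Delta\\
 &\U &&:\Ty\,\Gamma
 &&\pi_2 &&:(\sigma:\Tms\,\Gamma\,(\Delta,A))\to\Tm\,\Gamma\,A[\pi_1\,\sigma]\\
 &\El &&:\Tm\,\Gamma\,\U\to\Ty\,\Gamma
 &&\blank[\blank] &&:\Tm\,\Delta\,A\to(\sigma:\Tms\,\Gamma\,\Delta)\to\Tm\,\Gamma\,A[\sigma]\\
 &\Pi &&:(A:\Ty\,\Gamma)\to\Ty\,(\Gamma,A)\to\Ty\,\Gamma
 &&\lam &&:\Tm\,(\Gamma,A)\,B\to\Tm\,\Gamma\,(\Pi\,A\,B)\\
 &\id &&:\Tms\,\Gamma\,\Gamma
 &&\app &&:\Tm\,\Gamma\,(\Pi\,A\,B)\to\Tm\,(\Gamma,A)\,B\\
 &\blank\circ\blank &&:\Tms\,\Theta\,\Delta\to\Tms\,\Gamma\,\Theta\to\Tms\,\Gamma\,\Delta\quad
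\end{alignat*}}%
We abbreviate
\[
 \wk:=\pi_1\,\id,\qquad \vz:=\pi_2\,\id,\qquad
 \sigma^+:=(\sigma\circ\wk,\vz),\qquad t\at a:=(\app\,t)[\id,a].
\]
The equality constructors are listed in three columns, for types,
substitutions and terms.
\begin{align*}
 A[\id]&\equiv A & \id\circ\sigma&\equiv\sigma & \pi_2\,(\sigma,t)&\equiv t\\
 A[\sigma][\rho]&\equiv A[\sigma\circ\rho] & \sigma\circ\id&\equiv\sigma & \app\,(\lam\,t)&\equiv t\\
 \U[\sigma]&\equiv\U & (\sigma\circ\nu)\circ\rho&\equiv\sigma\circ(\nu\circ\rho) & \lam\,(\app\,t)&\equiv t\\
 (\El\,a)[\sigma]&\equiv\El\,(a[\sigma]) & (\sigma:\Tms\,\Gamma\,\cdot)&\equiv\epsilon & (\lam\,t)[\sigma]&\equiv\lam\,(t[\sigma^+])\\
 (\Pi\,A\,B)[\sigma]&\equiv\Pi\,(A[\sigma])\,(B[\sigma^+]) & \pi_1\,(\sigma,t)&\equiv\sigma\\
 && (\pi_1\,\sigma,\pi_2\,\sigma)&\equiv\sigma\\
 && (\sigma,t)\circ\rho&\equiv(\sigma\circ\rho,t[\rho])
\end{align*}
The eliminator takes a motive for each sort and a method for each
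constructor, and it computes on point constructors. When the motive of
a sort consists of propositions, the methods for its equality
constructors are automatic. A motive which we do not mention is the
unit type $\top$.

We need a few standard consequences of the equations. Projecting from
$\sigma\circ\rho\equiv(\pi_1\,\sigma,\pi_2\,\sigma)\circ\rho
\equiv((\pi_1\,\sigma)\circ\rho,(\pi_2\,\sigma)[\rho])$ gives the first
two laws below. The other two follow on writing $t$ as
$\pi_2\,(\id,t)$.
\begin{equation}\label{eq:subst}
\begin{aligned}
 (\pi_1\,\sigma)\circ\rho&\equiv\pi_1\,(\sigma\circ\rho), &\qquad t[\id]&\equiv t,\\
 (\pi_2\,\sigma)[\rho]&\equiv\pi_2\,(\sigma\circ\rho), & t[\sigma][\rho]&\equiv t[\sigma\circ\rho].
\end{aligned}
\end{equation}
In particular $\wk\circ\rho\equiv\pi_1\,\rho$ and
$\vz[\rho]\equiv\pi_2\,\rho$. Together with $(\wk,\vz)\equiv\id$ this
gives
\begin{equation}\label{eq:lift}
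 \sigma^+\circ(\rho,a)\equiv(\sigma\circ\rho,a),\qquad
 \sigma^+\circ\rho^+\equiv(\sigma\circ\rho)^+,\qquad \id^+\equiv\id.
\end{equation}
Next, $\app\,(t[\rho])\equiv\app\,((\lam\,(\app\,t))[\rho])
\equiv(\app\,t)[\rho^+]$. Substituting $(\id,a)$ yields
\begin{equation}\label{eq:app}
 t[\rho]\at a\equiv(\app\,t)[\rho,a],
\end{equation}
from which we read off
\begin{equation}\label{eq:beta}
 (t\at a)[\rho]\equiv t[\rho]\at a[\rho],\qquad
 (\lam\,t)[\rho]\at a\equiv t[\rho,a],\qquad
 \lam\,(t[\wk]\at\vz)\equiv t.
\end{equation}

\section{Injectivity of context and type formers}
\label{sec:inj}

We show that each context has exactly one of the forms $\cdot$ and
$(\Gamma,A)$, that each type has exactly one of the forms $\U$,
$\El\,a$ and $\Pi\,A\,B$, and that the components are uniquely
determined. We refer to this as \emph{inversion}.

For contexts, the two constructors give a map
$\top+(\Sigma(\Gamma:\Con).\Ty\,\Gamma)\to\Con$. The eliminator defines
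its inverse by cases, as $\Con$ has no equality constructors.

For types, let
\[
 \Hd\,\Gamma:=\top+\Tm\,\Gamma\,\U+\big(\Sigma(A:\Ty\,\Gamma).\Ty\,(\Gamma,A)\big)
\]
and call the three injections $\U'$, $\El'$ and $\Pi'$. Removing the
prime is a map $\emb{\blank}:\Hd\,\Gamma\to\Ty\,\Gamma$, and we have to
show that it is a bijection. Put
\[
 \U'[\sigma]:=\U',\qquad(\El'\,a)[\sigma]:=\El'\,(a[\sigma]),\qquad
 (\Pi'\,A\,B)[\sigma]:=\Pi'\,(A[\sigma])\,(B[\sigma^+]).
\]
The last three type equations say that
$\emb{h}[\sigma]\equiv\emb{h[\sigma]}$. The first two, with
\eqref{eq:subst} and \eqref{eq:lift}, give the functor laws
$h[\id]\equiv h$ and $h[\sigma][\rho]\equiv h[\sigma\circ\rho]$.

Now eliminate with the motive $\Sigma(h:\Hd\,\Gamma).\,A\equiv\emb{h}$
for $A:\Ty\,\Gamma$. We send $\U$, $\El\,a$ and $\Pi\,A\,B$ to their
primed versions, ignoring the induction hypotheses. If $A$ is sent to
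$h$, we send $A[\sigma]$ to $h[\sigma]$. The five type equations need
only be checked on first components, where they are the two functor
laws and the three clauses defining $h[\sigma]$. We obtain
$\s{hd}:\Ty\,\Gamma\to\Hd\,\Gamma$ with $A\equiv\emb{\s{hd}\,A}$, and
$\s{hd}\,\emb{h}\equiv h$ holds by computation in each of the three
cases.

\section{Normal forms}
\label{sec:nf}

Variables $x,y$, neutral terms $n$ and normal forms $v$ are those of
\cite{AK}. We give each constructor next to its embedding into terms.
\begin{alignat*}{4}
 &\vze &&:\Var\,(\Gamma,A)\,A[\wk] &&\emb{\vze} &&:=\vz\\
 &\vsu &&:\Var\,\Gamma\,A\to\Var\,(\Gamma,B)\,A[\wk] &&\emb{\vsu\,x} &&:=\emb{x}[\wk]\\
 &\var &&:\Var\,\Gamma\,A\to\Ne\,\Gamma\,A &&\emb{\var\,x} &&:=\emb{x}\\
 &\app &&:\Ne\,\Gamma\,(\Pi\,A\,B)\to(v:\Nf\,\Gamma\,A)\to\Ne\,\Gamma\,B[\id,\emb{v}]\qquad
   &&\emb{\app\,n\,v} &&:=\emb{n}\at\emb{v}\\
 &\neuU &&:\Ne\,\Gamma\,\U\to\Nf\,\Gamma\,\U &&\emb{\neuU\,n} &&:=\emb{n}\\
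 &\neuEl &&:\Ne\,\Gamma\,(\El\,a)\to\Nf\,\Gamma\,(\El\,a) &&\emb{\neuEl\,n} &&:=\emb{n}\\
 &\lam &&:\Nf\,(\Gamma,A)\,B\to\Nf\,\Gamma\,(\Pi\,A\,B) &&\emb{\lam\,v} &&:=\lam\,\emb{v}
\end{alignat*}

Let $\len\,\Gamma$ be the length of $\Gamma$. The de Bruijn level of a
variable is given by $\lev\,\vze:=\len\,\Gamma$ for the last variable
of $(\Gamma,A)$, and $\lev\,(\vsu\,x):=\lev\,x$. By induction, the
variables of $\Gamma$ have level less than $\len\,\Gamma$.

Let $\Tree$ be the inductive type with constructors
$\leaf:\N\to\Tree$ and $\nd:\Tree\to\Tree\to\Tree$. It has decidable
equality. \emph{Erasure} maps neutral terms and normal forms to trees.
\begin{align*}
 \er{\var\,x}&:=\leaf\,(\lev\,x) & \er{\neuU\,n}&:=\er{n} & \er{\lam\,v}&:=\er{v}\\
 \er{\app\,n\,v}&:=\nd\,\er{n}\,\er{v} & \er{\neuEl\,n}&:=\er{n}
\end{align*}
In a given context, a neutral term and its type are determined by the
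erasure. A normal form is determined by the erasure once its type is
given.
\begin{align}
 (x_0:\Var\,\Gamma\,A_0)(x_1:\Var\,\Gamma\,A_1)&\to\lev\,x_0\equiv\lev\,x_1\to(A_0,x_0)\equiv(A_1,x_1)\label{eq:injvar}\\
 (n_0:\Ne\,\Gamma\,A_0)(n_1:\Ne\,\Gamma\,A_1)&\to\er{n_0}\equiv\er{n_1}\to(A_0,n_0)\equiv(A_1,n_1)\label{eq:injne}\\
 (v_0\,v_1:\Nf\,\Gamma\,A)&\to\er{v_0}\equiv\er{v_1}\to v_0\equiv v_1\label{eq:injnf}
\end{align}
Each statement is proved by induction on the first argument and cases
on the second, the last two mutually.

For \eqref{eq:injvar}, inversion shows that both variables are formed
over the same decomposition $\Gamma\equiv(\Delta,B)$. The level of
$\vze$ is $\len\,\Delta$ and the level of any $\vsu\,y$ is smaller. So
either both variables are $\vze$, or both are successors of variables
of $\Delta$, to which the induction hypothesis applies.

For \eqref{eq:injne}, a leaf is not a node, so we have two variables or
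two applications. Variables are covered by \eqref{eq:injvar}. Consider
$\app\,m_i\,v_i$ with $m_i:\Ne\,\Gamma\,(\Pi\,B_i\,C_i)$ for $i=0,1$.
The induction hypothesis for $m_0$ identifies $m_0$ with $m_1$,
together with their types. By inversion $(B_0,C_0)\equiv(B_1,C_1)$.
Thus $v_0$ and $v_1$ have the same type, and the induction hypothesis
for $v_0$ identifies them. All arguments of the two applications agree,
hence so do the applications and their types.

For \eqref{eq:injnf}, inversion of $A$ shows that $v_0$ and $v_1$ are
built by the same constructor, with the same $a$ in the case of
$\neuEl$ and the same domain and codomain in the case of $\lam$. Their
immediate subterms therefore have the same context, type and erasure,
and are equal by the induction hypothesis.

\section{The set interpretation}
\label{sec:set}

\emph{Shapes} are simple types, $S,T::=\iota\mid S\Rightarrow T$. Each
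shape determines a set.
\[
 \D_\iota:=\N\to\Tree\qquad\qquad \D_{S\Rightarrow T}:=\D_S\to\D_T
\]
An element of $\D_\iota$ should be read as a tree which waits to be
told the first unused level.

Using the non-dependent eliminator, we interpret a context $\Gamma$ by
a set $\sem{\Gamma}$, a type $A$ by a shape $\sh{A}$, a substitution
$\sigma:\Tms\,\Gamma\,\Delta$ by a function
$\sem{\Gamma}\to\sem{\Delta}$, and a term $t:\Tm\,\Gamma\,A$ by a
function $\sem{\Gamma}\to\D_{\sh{A}}$.
\begin{align*}
 \sem{\cdot}&:=\top & \sem{\id}\,\gamma&:=\gamma & \sem{t[\sigma]}\,\gamma&:=\sem{t}\,(\sem{\sigma}\,\gamma)\\
 \sem{\Gamma,A}&:=\sem{\Gamma}\times\D_{\sh{A}} & \sem{\sigma\circ\nu}\,\gamma&:=\sem{\sigma}\,(\sem{\nu}\,\gamma) & \sem{\pi_2\,\sigma}\,\gamma&:=\s{proj}_2\,(\sem{\sigma}\,\gamma)\\
 \sh{\U},\ \sh{\El\,a}&:=\iota & \sem{\epsilon}\,\gamma&:=\s{tt} & \sem{\lam\,t}\,\gamma\,e&:=\sem{t}\,(\gamma,e)\\
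 \sh{\Pi\,A\,B}&:=\sh{A}\Rightarrow\sh{B} & \sem{\sigma,t}\,\gamma&:=(\sem{\sigma}\,\gamma,\sem{t}\,\gamma) & \sem{\app\,t}\,(\gamma,e)&:=\sem{t}\,\gamma\,e\\
 \sh{A[\sigma]}&:=\sh{A} & \sem{\pi_1\,\sigma}\,\gamma&:=\s{proj}_1\,(\sem{\sigma}\,\gamma)
\end{align*}
The two sides of each type equation compute to the same shape. The two
sides of each remaining equation compute to the same function, up to
the $\eta$ laws for functions, pairs and $\top$. For instance,
$(\lam\,t)[\sigma]$ and $\lam\,(t[\sigma^+])$ both send $\gamma$ and
$e$ to $\sem{t}\,(\sem{\sigma}\,\gamma,e)$.

\section{Quote and unquote}
\label{sec:quote}

We define $\qt_S:\D_S\to\D_\iota$ and $\uq_S:\D_\iota\to\D_S$ by
recursion on $S$. The abbreviation
$\gen_S\,k:=\uq_S\,(\lambda\_.\,\leaf\,k)$ stands for the value of the
variable of level $k$.
\begin{align*}
 \qt_\iota\,d&:=d & \qt_{S\Rightarrow T}\,f&:=\lambda k.\,\qt_T\,\big(f\,(\gen_S\,k)\big)\,(k+1)\\
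 \uq_\iota\,d&:=d & \uq_{S\Rightarrow T}\,d&:=\lambda e.\,\uq_T\,\big(\lambda k.\,\nd\,(d\,k)\,(\qt_S\,e\,k)\big)
\end{align*}
Every context has an environment $\env_\Gamma:\sem{\Gamma}$ made of
such values. We evaluate a term $t:\Tm\,\Gamma\,A$ there and quote the
result.
\begin{align*}
 \env_\cdot&:=\s{tt} & \val\,t&:=\sem{t}\,\env_\Gamma\\
 \env_{\Gamma,A}&:=\big(\env_\Gamma,\gen_{\sh{A}}\,(\len\,\Gamma)\big) & \code\,t&:=\qt_{\sh{A}}\,(\val\,t)\,(\len\,\Gamma)
\end{align*}
On normal forms this computes the erasure. Precisely, for $x$, $n$ and
$v$ of type $A$ in context $\Gamma$ we have
\begin{align}
 \val\,\emb{x}&\equiv\gen_{\sh{A}}\,(\lev\,x),\label{eq:rbvar}\\
 \val\,\emb{n}&\equiv\uq_{\sh{A}}\,d\quad\text{for some $d:\D_\iota$ with }d\,(\len\,\Gamma)\equiv\er{n},\label{eq:rbne}\\
 \code\,\emb{v}&\equiv\er{v}.\label{eq:rbnf}
\end{align}
Statement \eqref{eq:rbvar} is an induction on $x$: the value of
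$\emb{\vze}$ is the last entry of the environment, and
$\val\,\emb{\vsu\,x}$ computes to $\val\,\emb{x}$. The other two are
proved by mutual induction.
\begin{itemize}
\item For $\var\,x$, take $d:=\lambda\_.\,\leaf\,(\lev\,x)$ and use
\eqref{eq:rbvar}.
\item For $\app\,n\,v$ with $n:\Ne\,\Gamma\,(\Pi\,A\,B)$, let $d$ be
given by the induction hypothesis for $n$. Then
\[
 \val\,\emb{\app\,n\,v}\equiv(\val\,\emb{n})\,(\val\,\emb{v})
 \equiv\uq_{\sh{B}}\,\big(\lambda k.\,\nd\,(d\,k)\,(\qt_{\sh{A}}\,(\val\,\emb{v})\,k)\big).
\]
At $k=\len\,\Gamma$ the argument of $\uq_{\sh{B}}$ returns
$\nd\,\er{n}\,(\code\,\emb{v})$. This is $\er{\app\,n\,v}$ by the
induction hypothesis for $v$.
\item For $\neuU\,n$ and $\neuEl\,n$ the shape is $\iota$, where quote
and unquote are identities. So \eqref{eq:rbne} gives
$\code\,\emb{n}\equiv d\,(\len\,\Gamma)\equiv\er{n}$.
\item For $\lam\,v$ with $v:\Nf\,(\Gamma,A)\,B$, unfolding the
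definitions gives
\[
 \code\,\emb{\lam\,v}\equiv
 \qt_{\sh{B}}\,\big(\sem{\emb{v}}\,\env_{\Gamma,A}\big)\,(\len\,\Gamma+1)
 \equiv\code\,\emb{v},
\]
which is $\er{v}$ by the induction hypothesis.
\end{itemize}

If $\emb{v_0}\equiv\emb{v_1}$ in $\Tm\,\Gamma\,A$, then
$\er{v_0}\equiv\er{v_1}$ by \eqref{eq:rbnf}, and $v_0\equiv v_1$ by
\eqref{eq:injnf}. We have proved \emph{uniqueness}:
\begin{equation}\label{eq:unique}
 \emb{\blank}:\Nf\,\Gamma\,A\to\Tm\,\Gamma\,A\text{ is injective, and so }
 \hasNf\,t\text{ is a proposition.}
\end{equation}

\section{The logical predicate}
\label{sec:pred}

Call $\beta:\Tms\,\Delta\,\Gamma$ a \emph{renaming} if for every
$x:\Var\,\Gamma\,A$ there is $y:\Var\,\Delta\,A[\beta]$ with
$\emb{x}[\beta]\equiv\emb{y}$. The substitution $\wk$ is a renaming,
with $y:=\vsu\,x$. By \eqref{eq:subst}, so are $\id$ and composites of
renamings. We need nothing else about them. Below, $\beta$ and $\beta'$
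range over renamings from arbitrary contexts.

For $t:\Tm\,\Gamma\,C$ we define $\R\,t$, read ``$t$ is reducible'', by
recursion on the shape $\sh{C}$, for all $\Gamma$ and $C$ at once.
\begin{alignat*}{2}
 \R\,t&:=\forall\beta.\ \hasNf\,(t[\beta])
   &&\text{if $C$ is $\U$ or $\El\,a$}\\
 \R\,t&:=\forall(\beta:\Tms\,\Delta\,\Gamma)(a:\Tm\,\Delta\,A[\beta]).\ \R\,a\to\R\,(t[\beta]\at a)\qquad
   &&\text{if $C$ is $\Pi\,A\,B$}
\end{alignat*}
By inversion exactly one clause applies, and $A$ and $B$ are
determined. The recursive calls are at the types $A[\beta]$ and
$B[\beta,a]$, whose shapes $\sh{A}$ and $\sh{B}$ are the immediate
subterms of $\sh{C}$. By \eqref{eq:unique} and induction on the shape,
\emph{$\R\,t$ is a proposition}. Since renamings compose, both clauses
give
\begin{equation}\label{eq:mono}
 \R\,t\to\R\,(t[\beta]).
\end{equation}

Say that $t$ is \emph{stably neutral} if for every $\beta$ there is a
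neutral term $n$ with $t[\beta]\equiv\emb{n}$. Every $\emb{x}$ is
stably neutral by the definition of a renaming. We prove the next two
statements by simultaneous induction on the shape of the type of $t$.
\begin{align}
 \R\,t&\to\hasNf\,t\label{eq:reify}\\
 t\text{ stably neutral}&\to\R\,t\label{eq:reflect}
\end{align}
At $\U$ and $\El\,a$, take $\beta:=\id$ for \eqref{eq:reify}, and apply
$\neuU$ or $\neuEl$ for \eqref{eq:reflect}. Now let
$t:\Tm\,\Gamma\,(\Pi\,A\,B)$.

Suppose $\R\,t$. By \eqref{eq:reflect} at $\sh{A}$, the term $\vz$ in
context $(\Gamma,A)$ is reducible. Hence so is $t[\wk]\at\vz$, and
\eqref{eq:reify} at $\sh{B}$ gives $v:\Nf\,(\Gamma,A)\,B$ with
$t[\wk]\at\vz\equiv\emb{v}$. Then $t\equiv\emb{\lam\,v}$ by
\eqref{eq:beta}.

Suppose that $t$ is stably neutral, and let $\beta$ and a reducible $a$
be given. By \eqref{eq:reflect} at $\sh{B}$ it suffices to show that
$t[\beta]\at a$ is stably neutral. Given $\beta'$, the assumption on
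$t$ provides $n$ with $t[\beta\circ\beta']\equiv\emb{n}$. From
\eqref{eq:mono} and \eqref{eq:reify} at $\sh{A}$ we get $v$ with
$a[\beta']\equiv\emb{v}$. By this equation and \eqref{eq:lift},
$\app\,n\,v$ has the required type $B[\beta\circ\beta',a[\beta']]$, and
by \eqref{eq:beta}
\[
 (t[\beta]\at a)[\beta']\equiv t[\beta\circ\beta']\at a[\beta']\equiv\emb{\app\,n\,v}.
\]
This finishes the proof of \eqref{eq:reify} and \eqref{eq:reflect}.

For a substitution $\rho:\Tms\,\Delta\,\Gamma$, let $\R\,\rho$ mean that
$\R\,(\emb{x}[\rho])$ holds for all variables $x$ of $\Gamma$. We have
$\R\,\id$ by \eqref{eq:reflect}, and $\R\,\rho\to\R\,(\rho\circ\beta)$
by \eqref{eq:mono}. By inversion the empty context has no variables, so
every substitution into it is reducible. The variables of an extended
context are $\vze$ and the $\vsu\,x$, and we have
$\emb{\vze}[\rho]\equiv\pi_2\,\rho$ and
$\emb{\vsu\,x}[\rho]\equiv\emb{x}[\pi_1\,\rho]$. So for
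$\rho:\Tms\,\Delta\,(\Gamma,A)$,
\begin{equation}\label{eq:ext}
 \R\,\rho\ \leftrightarrow\ \R\,(\pi_1\,\rho)\times\R\,(\pi_2\,\rho).
\end{equation}

The \emph{fundamental theorem} states that every substitution $\sigma$
and every term $t$ satisfy
\begin{equation}\label{eq:fund}
 \forall\rho.\ \R\,\rho\to\R\,(\sigma\circ\rho),\qquad\qquad
 \forall\rho.\ \R\,\rho\to\R\,(t[\rho]).
\end{equation}
We take these as motives of the eliminator. They are propositions, so
there is nothing to prove for the equality constructors. For the point
constructors, fix a reducible $\rho$.
\begin{itemize}
\item For $\id$ we have $\id\circ\rho\equiv\rho$. For $\epsilon$, the
composite $\epsilon\circ\rho$ goes into the empty context.
\item For $\sigma\circ\nu$ and $t[\nu]$, the induction hypothesis for
$\nu$ gives $\R\,(\nu\circ\rho)$. Apply the one for $\sigma$ or $t$ to
$\nu\circ\rho$.
\item For $(\sigma,t)$, the projections of $(\sigma,t)\circ\rho$ are
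$\sigma\circ\rho$ and $t[\rho]$. They are reducible by the induction
hypotheses, and \eqref{eq:ext} applies.
\item For $\pi_1\,\sigma$ and $\pi_2\,\sigma$, apply \eqref{eq:ext} to
the induction hypothesis $\R\,(\sigma\circ\rho)$ and use
\eqref{eq:subst}.
\item For $\lam\,t$, let $\beta$ and a reducible $a$ be given. Then
$(\rho\circ\beta,a)$ is reducible by \eqref{eq:ext}. By
\eqref{eq:beta} we have
$(\lam\,t)[\rho][\beta]\at a\equiv t[\rho\circ\beta,a]$, which is
reducible by the induction hypothesis.
\item For $\app\,t$, both $\pi_1\,\rho$ and $\pi_2\,\rho$ are reducible
by \eqref{eq:ext}. The induction hypothesis gives
$\R\,(t[\pi_1\,\rho])$. Using it at $\beta:=\id$ shows that
$t[\pi_1\,\rho]\at\pi_2\,\rho$ is reducible, and this term is
$(\app\,t)[\rho]$ by \eqref{eq:app}.
\end{itemize}

\section{Collecting the results}
\label{sec:results}

We can now prove the theorem of section \ref{sec:spec}. Let
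$t:\Tm\,\Gamma\,A$. Taking $\rho:=\id$ in \eqref{eq:fund} shows that
$t$ is reducible, so \eqref{eq:reify} gives an element of $\hasNf\,t$.
Its first component is our $\norm\,t$. Its second component is
completeness, $t\equiv\emb{\norm\,t}$.

Completeness at $\emb{v}$ reads $\emb{v}\equiv\emb{\norm\,\emb{v}}$.
Cancelling $\emb{\blank}$ by \eqref{eq:unique} gives stability.

By \eqref{eq:injnf}, two normal forms of the same type are equal exactly
when their erasures are, which is decidable. By completeness, two terms
are equal exactly when their normal forms are, so conversion is
decidable as well. Moreover, completeness and \eqref{eq:rbnf} give
$\er{\norm\,t}\equiv\code\,t$. The decision procedure is therefore
simply typed NBE followed by a comparison of trees:
\[
 t_0\equiv t_1\ \leftrightarrow\ \code\,t_0\equiv\code\,t_1.
\]

Finally, the empty context has no variables and hence, by induction, no
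neutral terms. For $t:\Tm\,\cdot\,\U$, inversion shows that $\norm\,t$
has the form $\neuU\,n$ with $n:\Ne\,\cdot\,\U$. So there is no such
$t$, and the theory is consistent.\qed

\section{Conclusions and further work}

We have reproved the theorem of \cite{AK} with two inductions on normal
forms and one Tait argument. Equality constructors had to be examined
in two places only: the five type equations in section \ref{sec:inj},
and the set interpretation, where all equations hold by computation.
The two inductions on normal forms take the place of the proofs of
decidability and stability, which the theorem requires in any case.
Doing them first is what removes the presheaf structure from the rest of
the argument.

The proof relies on types having a shape which is invariant under
substitution. This fails in the presence of large elimination, and we
make no claim about such theories. Since uniqueness can be established
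independently of normalisation there too \cite{FLL}, it would be
interesting to know whether proving it first shortens the existence
proof for a theory with universes.

\end{document}
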